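\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\om}{\omega}
\newcommand{\Assert}[1]{\medskip\noindent{\bf Assertion #1:}}

\begin{document}
\title{One-complemented subspaces of real Lorentz sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All 1-complemented subspaces of the real Lorentz space $\ell_{w,p}$ are described, for $1<p<\infty$ and an arbitrary weight. For $p=1$ the same description holds from dimension four on, and from dimension three on if the weights are positive; both bounds are sharp. For positive, strictly decreasing weights the classification is complete in the whole range $1\le p<\infty$.
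\end{abstract}
\maketitle

\section{Introduction}

A subspace of a Banach space is 1-complemented if it is the range of a projection of norm one. Identifying these subspaces is a basic problem of the isometric theory, and it has been solved for few spaces (see the survey \cite{R01}). In $\ell_p$, $1\le p<\infty$, $p\ne2$, they are exactly the closed spans of disjointly supported vectors \cite[Theorem~2.a.4]{LT}. In every symmetric sequence space, disjoint vectors with coefficients $0,\pm1$ span a 1-complemented subspace \cite[Proposition~3.a.4]{LT}. Examples that are not disjointly spanned occur in the supremum norm \cite{BC}.

For real Lorentz spaces, Randrianantoanina \cite{R98} settled the case of hyperplanes when $p>1$ and the weights are positive. Her main theorem on these spaces states that if $1<p<\infty$, $w_2>0$, and $\ker f$ is 1-complemented in $\ell_{w,p}$, where $f$ has at least $n\ge3$ nonzero coordinates, then $p=2$ and $w_1=\dots=w_n$. In \cite{R97} she studied complex spaces, and subspaces that are assumed to be disjointly spanned. Later work treats Orlicz, Musielak--Orlicz and vector-valued spaces under smoothness assumptions \cite{R04,JKL,LRG}. Lorentz norms are not smooth, and \cite{LRG} lists them among the cases where only partial results are known. For $p=1$, Kami\'nska, Lee and Lewicki \cite{KLL} showed that the 1-complemented subspaces are the same as the existence subspaces.

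Here we remove the restriction on the codimension and include $p=1$. We describe:
\begin{enumerate}
\item all 1-complemented subspaces of $\ell_{w,p}$, for $1<p<\infty$ and every weight (Theorem~\ref{main});
\item the 1-complemented subspaces of $\ell_{w,1}$ of dimension at least four for every weight, and of dimension at least three for positive weights (Theorem~\ref{one});
\item the two-dimensional ones in $\ell_{w,1}$, for positive, strictly decreasing weights (Theorem~\ref{plane}).
\end{enumerate}
In particular, if $w$ is positive and not constant and $1\le p<\infty$, every infinite dimensional 1-complemented subspace is spanned by disjoint vectors with coefficients $0,\pm1$. For $p=1$ new examples appear below the dimensions in (2). We do not classify them beyond (3). The list in (1) contains a family of planes that is missing from \cite[Theorem~6.3]{R97}; see Example~\ref{tensor}. We make no use of that theorem.

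We start from the inequality $\|y+tPx\|\le\|y+tx\|$ for $y$ in the range of $P$. Differentiating it is a known device \cite{R04,LRG}, closely related to Calvert's description of 1-complemented subspaces by norming functionals \cite{C}. For $p>1$ we combine it with the equality of mixed partial derivatives. For $p=1$ we follow the jumps of the norming functional, and at one point we use the Sylvester--Gallai theorem.

For undefined terms we refer to \cite{LT}.

\section{Preliminaries}

All spaces are real. Let $1\le p<\infty$, and let $w=(w_n)$ be a finite or infinite non-increasing sequence of nonnegative numbers with $w_1=1$. The {\it Lorentz space} $\ell_{w,p}$ is the completion of the finitely supported sequences in the norm
$$\|x\|=\Big(\sum_n w_n(x_n^*)^p\Big)^{1/p},$$
where $x^*$ is the non-increasing rearrangement of $|x|$. It is contained in $c_0$. Put $m=\sup\{n:w_n>0\}\le\infty$. By the rearrangement inequality,
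\begin{equation}\label{rearr}
\sum_i\om_i|x_i|^p\le\|x\|^p
\end{equation}
whenever $(\om_i)$ is obtained by distributing terms of $w$ among the coordinates, without repetition, and then averaging over disjoint finite sets.

For a closed subspace $Y$ we write $N=\card\bigcup_{y\in Y}\supp y\le\infty$. A {\it sign vector} is a nonzero finitely supported vector with entries $0,\pm1$. We say that $Y$ is of {\it block type} if it is the closed span of vectors $\chi_a+h_a$, where
\begin{itemize}
\item the $\chi_a$ are disjoint sign vectors, and each $h_a$ is disjoint from all of them;
\item $h_a=0$ unless $\card(\supp\chi_a)\ge m$;
\item $\sum_a|h_a(i)|\le1$ for every coordinate $i$.
\end{itemize}
If all weights are positive, then all $h_a$ vanish. A subspace of block type is 1-complemented. Indeed, if $x=\sum t_a\chi_a$ is a finite sum, the entries of $\sum t_ah_a$ are bounded by $x_m^*$. So $\chi_a\mapsto\chi_a+h_a$ extends to an isometry, which we compose with the averaging projection onto the closed span of the $\chi_a$.

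Now let $P$ be a projection of norm one onto $Y$. Call two coordinates in the support of $Y$ equivalent if they agree on $Y$ up to sign. The equivalence classes are finite, and we call them {\it blocks}. A block $a$ has a size $\mu_a$, and carries a sign vector $\chi_a$ and a functional $f_a\in Y^*$ such that $y=\sum_af_a(y)\chi_a$ for $y\in Y$. We put $v_a=P\chi_a$, so that
$$y=\sum_af_a(y)v_a\qquad(y\in Y).$$
We change the sign of $\chi_a$, and with it those of $f_a$ and $v_a$, whenever convenient. Two blocks are {\it parallel} if their functionals are proportional.

The {\it walls} are the hyperplanes $H_a=\ker f_a$ and $\ker(f_a\pm f_b)$, $a\ne b$, of $Y$. A point is {\it generic} if it lies on no wall, and {\it generic in a wall} if it lies on that wall only. A segment is {\it generic} if its endpoints are generic and none of its points lies on two walls. By Baire's theorem generic points are dense, and any segment becomes generic after an arbitrarily small translation.

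At a point $y$, the block $a$ is {\it above} $b$ if $|f_a(y)|>|f_b(y)|$, and {\it tied} with $b$ if these numbers are equal. It is {\it isolated} if $f_a(y)\neq0$ and it is tied with no other block. An isolated block occupies the {\it positions} $r+1,\dots,r+\mu_a$, where $r=\card\{i:|y_i|>|f_a(y)|\}$, and its {\it weight} is
$$\om_a(y)=(w_{r+1}+\dots+w_{r+\mu_a})/\mu_a .$$
The set where $a$ is isolated is open, and $\om_a$ is locally constant on it. The {\it total weight} of a set of blocks is the sum of the numbers $\mu_a\om_a$.

We often use the following consequence of the monotonicity of $w$. If two blocks have equal weights, or if a block moves to other positions and keeps its weight, then $w$ is constant on the smallest interval containing all the positions involved.

\begin{lem}\label{der}
If $a$ is isolated at $y\in Y$, then
$$\frac{d}{dt}\Big|_{t=0}\frac{\|y+tv_a\|^p}{p}=\mu_a\om_a(y)\,|f_a(y)|^{p-1}\sgn f_a(y).$$
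\end{lem}

\begin{proof}
The right side is the derivative of $\|y+t\chi_a\|^p/p$ at $0$. The convex function $\|y+tv_a\|^p/p$ lies below this one and agrees with it at $0$.
\end{proof}

Call $a$ {\it essential} if $\om_a(y)>0$ for some generic $y$. If $m\ge N$, every block is essential. Let $R$ be the restriction to the union of the essential blocks.

\begin{lem}\label{red}
$R$ is an isometry on $Y$, the space $RY$ is 1-complemented, and all its blocks are essential. If $RY$ is spanned by its vectors $\chi_a$, then $Y$ is of block type. If $RY$ is spanned by vectors with fewer than $m$ nonzero coordinates, then $Y=RY$.
\end{lem}

\begin{proof}
We may assume $m<N$. At a generic point the first $m$ positions are occupied by essential blocks. By continuity, $\|Ry\|=\|y\|$ and $|y_i|\le(Ry)_m^*$ for all $y\in Y$ and all discarded coordinates $i$. This inequality gives the last two statements; for the first of them apply it to finite sums $Ry=\sum\pm\chi_a$.

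If $a$ is not essential, Lemma~\ref{der} and convexity give $\|y+v_a\|\ge\|y\|$ for generic $y$, hence for all $y\in Y$. So $v_a=0$. Therefore $PRy=y$ on $Y$, and $RP$ is a projection of norm one onto $RY$. Passing to $RY$ does not decrease the weights of the remaining blocks.
\end{proof}

We call a 1-complemented subspace $Y$ {\it reduced} if $\dim Y\ge2$, all its blocks are essential, and the numbers $w_n$, $n\le N$, are not all equal.

\section{Lorentz sequence spaces $\ell_{w,p}$, $p>1$}

We call $Y$ {\it exceptional} if it is spanned by two vectors
$$x=\lambda\chi_1+\chi_2,\qquad x'=\lambda\chi_1'+\chi_2',\qquad\lambda>1,$$
where $\chi_1,\chi_2,\chi_1',\chi_2'$ are disjoint sign vectors with supports of sizes $\mu_1,\mu_2,\mu_1',\mu_2'$, and if for some $\rho>0$
$$w_n=\rho\quad\text{for }\min(\mu_1,\mu_1')<n\le N-\min(\mu_2,\mu_2'),\qquad\alpha\beta=\alpha'\beta'=\rho^2 .$$
Here $\alpha$ and $\alpha'$ are the means of the first $\mu_1$ and $\mu_1'$ terms of $w_1,\dots,w_N$, while $\beta$ and $\beta'$ are the means of the last $\mu_2$ and $\mu_2'$ terms.

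One-dimensional subspaces are always 1-complemented. For the others we have:

\begin{thm}\label{main}
Let $1<p<\infty$ and let $w$ be any weight. A closed subspace $Y\subset\ell_{w,p}$ with $\dim Y\ge2$ is 1-complemented if and only if one of the following holds:
\begin{itemize}
\item[(a)] $Y$ is of block type;
\item[(b)] $w_n=1$ for all $n\le N$, and either $p=2$ or $Y$ is spanned by disjointly supported vectors;
\item[(c)] $Y$ is exceptional.
\end{itemize}
\end{thm}

Before the proof we record what this gives for hyperplanes.

\begin{cor}\label{hyper}
Let $1<p<\infty$ and $w_2>0$. If $\ker f$ is 1-complemented in $\ell_{w,p}$ and $\card(\supp f)\ge3$, then $p=2$ and $w_n=1$ for all $n$.
\end{cor}

\begin{proof}
The space $\ker f$ has full support, and no two coordinates are proportional on it. Since $m\ge2$, this leaves only (b) with $p=2$.
\end{proof}

This strengthens the theorem of \cite{R98} quoted in the introduction. It does not conflict with \cite[Example~1]{R98}, since the projection defined there, on a four-dimensional space, has rank two.

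\begin{example}\label{tensor}
Let $w=(1,\frac12,\frac12,\frac14,\dots)$ and $Y=\spn\{2e_1+e_2,\,2e_3+e_4\}$. Then $Y$ is exceptional, with $\rho=\frac12$, so it is 1-complemented. According to \cite[Theorem~6.3]{R97}, which is quoted in \cite{R98}, a disjointly spanned 1-complemented subspace of dimension at least two has spanning vectors of constant modulus, provided the weights $w_n$, $n\le N$, are positive and not all equal. Case (c) has to be added to that statement.
\end{example}

The next proposition is valid for all $1\le p<\infty$.

\begin{prop}\label{groups}
Let $Y$ be reduced. Suppose that its blocks are partitioned into groups so that
\begin{itemize}
\item[(i)] $f_a(v_b)=0$ whenever $a$ and $b$ are in different groups;
\item[(ii)] if $a$ and $b$ are in the same group, there is $\kappa>0$ with $\om_a=\kappa\om_b$ at all generic points.
\end{itemize}
Then $Y$ is spanned by the $\chi_a$, or $Y$ is exceptional.
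\end{prop}

\begin{proof}
Let $y_\Gamma$ be the restriction of $y\in Y$ to a group $\Gamma$. By (i), $Py_\Gamma$ is supported on $\Gamma$ and $P(y-y_\Gamma)$ is supported off $\Gamma$. Hence $y_\Gamma=Py_\Gamma\in Y$, and the groups can be varied independently. If every group is a single block, we are done. So fix a group $\Gamma$ with at least two blocks.

\Assert1 {\it There is another group.}

Otherwise, for generic $y,y'$ there is $\theta>0$ with $\om_a(y)=\theta\om_a(y')$ for all $a$. By \eqref{rearr}, applied to $y'$, we have $\theta\le1$, and by symmetry $\theta=1$. So the weights do not depend on the point. Two non-parallel blocks occur in both orders, so they have equal weights. Since $\dim Y\ge2$, all blocks have equal weights, and $w_n$ is constant for $n\le N$. This is excluded.

\medskip
For generic $y$ consider $y(t)=y_\Gamma+t(y-y_\Gamma)$, $t>0$. Let $a_1,a_2,\dots$ be the blocks of $\Gamma$ from the top down. For small $t$ the block $a_k$ has its {\it initial} positions, those which it has in $y_\Gamma$. As $t$ grows it is pushed down. The weights on $\Gamma$ are step functions of $t$, and by (ii) they jump simultaneously.

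\Assert2 {\it $\Gamma=\{a_1,a_2\}$, and both weights jump at the first moment $t_0$ at which $a_1$ is passed.}

Suppose there is no jump. Then each $a_k$ is eventually moved past all coordinates outside $\Gamma$ without a change of weight. So $w$ is constant on overlapping intervals that cover all $n\le N$, which is excluded.

Let $t_0$ be the first jump. At $t_0$ some block passes $a_1$, and just before $t_0$ this block is above $a_2$. Thus each $a_k$, $k\ge2$, has already moved without a change of weight. It follows that $w$ has a constant value $\rho>0$ from position $\mu_{a_1}+1$ to the last position held by any $a_k$, $k\ge2$, just before $t_0$.

If $a_3$ existed, $a_2$ would still be within this range just after $t_0$, and its weight would not jump. For the same reason the initial weight of $a_1$ cannot be $\rho$. So it exceeds $\rho=w_{\mu_{a_1}+1}$, and it drops as soon as $a_1$ is passed.

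\Assert3 {\it $Y$ is exceptional.}

Let $\Gamma'$ be another group, and make all remaining groups very small compared with $\Gamma'$. At $t_0$ the top block $a_1'$ of $\Gamma'$ passes $a_1$, and a second block $a_2'$ of $\Gamma'$ must pass $a_2$. By Assertion~2, $\Gamma'=\{a_1',a_2'\}$. The ratio of the larger modulus to the smaller one is therefore the same in $y_\Gamma$ and in $y_{\Gamma'}$. These vectors vary independently, so the ratio is a constant $\lambda>1$, and each of the two groups carries a one-dimensional subspace of $Y$.

Suppose there is a third group. Start from the order $a_1,a_1',a_2,a_2'$, with everything else below. Enlarge the remaining groups until their top block lies between $a_1'$ and $a_2$. The blocks $a_1,a_1'$ do not move. By (ii), $a_2$ and $a_2'$ keep their weights, although both are pushed down. So $w$ is constant on the positions they occupied. But the jump of $\om_{a_2}$ at $t_0$ came from exchanging $a_2$ and $a_2'$ within these positions, a contradiction.

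Thus $Y=\spn\{x,x'\}$ with $x,x'$ of the required form. By the proof of Assertion~2, $w$ is constant for $\mu_1<n\le N-\mu_2'$, and by symmetry for $\mu_1'<n\le N-\mu_2$. These intervals overlap. The weights of $(a_1,a_2)$ are $(\alpha,\rho)$ before $t_0$ and $(\rho,\beta)$ after it, so (ii) gives $\alpha\beta=\rho^2$. Likewise $\alpha'\beta'=\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have seen that (a) is sufficient. So is (b), because the coordinates in the support of $Y$ then span a 1-complemented copy of $\ell_p^N$.

Assume (c). Let $c_i=\alpha$ on $\supp\chi_1$ and $c_i=\rho$ on $\supp\chi_2$, and put
$$\phi(u)=\frac{\sum_i c_i|x_i|^{p-1}\sgn(x_i)\,u_i}{\sum_i c_i|x_i|^p},$$
with sums over $\supp x$. Define $c'$ and $\phi'$ in the same way from $x'$, and let $Pu=\phi(u)x+\phi'(u)x'$. Suppose, say, that $|\phi(u)|\ge|\phi'(u)|$. Let $\om$ take the values $\alpha,\rho,\rho,\beta'$ on the supports of $\chi_1,\chi_2,\chi_1',\chi_2'$. Then $\om=c$ on $\supp x$, and $\om$ is a multiple of $c'$ on $\supp x'$. H\"older's inequality on each of these two sets, and then \eqref{rearr}, give
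$$\|Pu\|^p=\sum_i\om_i|(Pu)_i|^p\le\sum_i\om_i|u_i|^p\le\|u\|^p .$$

For the converse, suppose first that $Y$ is reduced, and let $y$ be generic. By Lemma~\ref{der}, both partial derivatives of $\|y+sv_a+tv_b\|^p/p$ exist near $(s,t)=(0,0)$ and are smooth there. Equality of the mixed derivatives gives
\begin{equation}\label{mixed}
\mu_a\om_a(y)|f_a(y)|^{p-2}f_a(v_b)=\mu_b\om_b(y)|f_b(y)|^{p-2}f_b(v_a).
\end{equation}
Suppose that $a\ne b$ and $f_a(v_b)\ne0$. Choose $y$ with $\om_a(y)>0$. Then $f_b(v_a)\ne0$. The weights of $a$ and $b$ are constant near $y$, so $|f_a/f_b|^{p-2}$ is constant near $y$. Thus $p=2$, or $a$ and $b$ are parallel. In either case \eqref{mixed} shows that $\om_a=\kappa\om_b$ at all generic points, with a fixed $\kappa>0$.

Join $a$ and $b$ when $f_a(v_b)\ne0$. The connected components of this graph satisfy the hypotheses of Proposition~\ref{groups}. So $Y$ is spanned by the $\chi_a$, or it is exceptional.

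In general we pass to $RY$. If $RY$ is not reduced, it is 1-complemented in $\ell_p$ and satisfies (b), by \cite[Theorem~2.a.4]{LT}. If $RY$ is spanned by its vectors $\chi_a$, then $Y$ satisfies (a) by Lemma~\ref{red}. If $RY$ satisfies (b) or (c) and $m<\infty$, it is spanned by vectors with fewer than $m$ nonzero coordinates; in (b) we use here that $\dim RY\ge2$. So $Y=RY$ in these cases.
\end{proof}

\section{Lorentz sequence spaces $\ell_{w,1}$}

\begin{thm}\label{one}
Let $Y$ be a closed subspace of $\ell_{w,1}$. Suppose that $\dim Y\ge4$, or that $\dim Y=3$ and $w_n>0$ for all $n\le N$. Then $Y$ is 1-complemented if and only if one of the following holds:
\begin{itemize}
\item[(a)] $Y$ is of block type;
\item[(b)] $w_n=1$ for all $n\le N$, and $Y$ is spanned by disjointly supported vectors.
\end{itemize}
\end{thm}

The next example, which comes from the root system $F_4$, shows that four cannot be lowered. Example~\ref{hex} below does the same for three.

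\begin{example}
Let $w=(1,1,0,0)$ and $Y=\{x:x_1+x_2+x_3+x_4=0\}$. The dual ball of $\ell_{w,1}$ is the convex hull of the vectors $\pm e_i\pm e_j$, $i\neq j$, and the orthogonal reflection $S$ in $Y$ permutes them. So $(Id+S)/2$ is a projection of norm one onto $Y$. Neither (a) nor (b) holds.
\end{example}

In the three lemmas below, $p=1$ and $Y$ is reduced. For generic $y$ put $J_a(y)=\mu_a\om_a(y)\sgn f_a(y)$. By Lemma~\ref{der}, every norm-one functional on $Y$ that norms $y$ takes the value $J_a(y)$ at $v_a$. So there is only one such functional $g_y$, and by \eqref{rearr}
\begin{equation}\label{g}
g_y=\sum_aJ_a(y)f_a,\qquad g_y(v_a)=J_a(y).
\end{equation}
If $N<\infty$ and we cross a wall $\ker\ell$ at a point generic in it, then $g_y$ changes by a multiple of $\ell$. Hence:
\begin{equation}\label{jump}
\text{if $J$ changes at the wall but $J_c$ does not, then }\ell(v_c)=0 .
\end{equation}

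\begin{lem}\label{slide}
If $y$ and $y'=y+tv_a$ are generic and $J_a(y)=J_a(y')$, then $J(y)=J(y')$.
\end{lem}

\begin{proof}
The convex function $s\mapsto\|y+sv_a\|$ has equal derivatives at $0$ and $t$, so it is affine between them. Thus $g_y$ norms $y'$.
\end{proof}

A {\it circuit} is a minimal set of blocks whose functionals are linearly dependent. A {\it flat} is the set of all blocks whose functionals lie in a given subspace of $Y^*$, and its {\it rank} is the dimension of their span. A flat is {\it proper} if it omits some block. It is {\it cyclic} if it is nonempty and each of its functionals lies in the span of the others. The flat spanned by a circuit is cyclic.

\begin{lem}\label{dep}
Let $A$ be a finite nonempty set of blocks, and $V=\spn\{v_a:a\in A\}$.
\begin{itemize}
\item[(i)] Suppose that $\sum_A\beta_av_a=0$ with all $\beta_a\ne0$. Then for some $a\in A$ the set
$U=\{y:f_a(y)>|f_b(y)|\text{ for }b\in A\setminus\{a\}\}$
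is nonempty, and $\om_a>0$ at all its generic points.
\item[(ii)] The functionals $f_a$, $a\in A$, separate the points of $V$, and their span has dimension $\dim V$.
\item[(iii)] If $A$ is a circuit and $\sum_A\alpha_af_a=0$ with all $\alpha_a>0$, then $\sum_A\beta_aJ_a=0$ at all generic points, for some fixed $\beta_a>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{g}, $\sum_A\beta_aJ_a=0$. Take a generic point where some block of $A$ has positive weight, and let $a$ be the top block of $A$ there. We may assume that this point is in $U$, and that $m<\infty$. Let $D$ be the closure in $U$ of the set of generic points where $\om_a=0$.

If $y\in D$, then $|f_a(y)|\le y_m^*$. So the other blocks of $A$ have weight zero near $y$, and the relation gives $\om_a=0$ at all generic points near $y$. Thus $D$ is open and closed in the convex set $U$, and it omits our first point. Hence $D$ is empty.

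(ii) We first show that each nonzero $u\in Y$ has a norming functional $g$ such that, for every block $a$,
\begin{equation}\label{sym}
g(v_a)f_a(u)\ge0,\qquad\text{and }g(v_a)=0\text{ if }f_a(u)=0 .
\end{equation}
Fix a generic $y$, and let $g$ be a weak$^*$ cluster point of $(g_{u+\delta y}+g_{u-\delta y})/2$ as $\delta\to0$, with $u\pm\delta y$ generic. The first property is clear. If $f_a(u)=0$, then $f_a$ has opposite signs at $u\pm\delta y$. The number of coordinates above $a$ has the same limit, finite or infinite, at both points. So $g(v_a)=0$.

If $u\in V$ is nonzero and all $f_a$, $a\in A$, vanish at $u$, then \eqref{sym} gives $g(u)=0$, which is absurd. So these functionals separate the points of $V$.

It remains to see that the $v_a$ are independent whenever the $f_a$ are. Otherwise we may shrink $A$ and apply (i), with $\beta_a>0$. By independence there is a generic $y\in U$ with $\sgn f_b(y)=\sgn\beta_b$ for all $b\in A$. Then $\sum_A\beta_bJ_b(y)>0$, a contradiction.

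(iii) By (ii), $\sum_A\beta_av_a=0$ with all $\beta_a\ne0$. Given distinct $a,b\in A$, (ii) also provides $u\in V$ with $f_a(u)>0>f_b(u)$ and $f_c(u)=0$ for the other $c\in A$. Take $g$ as in \eqref{sym}. Then $g(v_a)\ge0\ge g(v_b)$, these numbers are not both zero, and $\beta_ag(v_a)+\beta_bg(v_b)=0$. So $\beta_a$ and $\beta_b$ have the same sign.
\end{proof}

Part (ii) and \eqref{g} have three consequences. First, $f_a(v_a)\ne0$. Second, parallel blocks have proportional weights. Third, for generic $y,y'$, the blocks $a$ with $J_a(y)=J_a(y')$ form a flat.

Suppose that $N<\infty$ and $E$ is a proper flat. Put $\mu(E)=\sum_E\mu_a$. We say that $E$ is {\it at the bottom} if it lies below all other blocks. There is a vector $u\in Y$ at which exactly the blocks of $E$ vanish. Adding a large multiple of $u$ to a point or a segment puts $E$ at the bottom and does not change $f_a$ for $a\in E$. Lines parallel to $u$ provide the segments in the next lemma, starting arbitrarily near any point where $E$ is at the bottom.

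\begin{lem}\label{first}
Let $N<\infty$, and let $E$ be a proper cyclic flat with $\rho=w_{N-\mu(E)}>w_N$. Consider a generic segment that starts with $E$ at the bottom, along which $f_a$ is constant for $a\in E$ and some other block changes sign. Let $a^+$ be the top block of $E$, and let $a^-$ be the highest block of $E$ whose initial weight is less than $\rho$.

Then $J$ changes on $E$ along the segment. At the first wall where this happens, it changes at exactly two blocks of $E$, namely $a^+$ and $a^-$. Each of them is passed there by a block coming from above, and its weight increases.
\end{lem}

\begin{proof}
No block of $E$ can move below its initial positions. Initially $w$ equals $\rho$ on the positions of the blocks of $E$ above $a^-$, and on the position just above $E$. So the weight of $a^-$ increases as soon as an outside block is below it. This happens along the segment, so there is a first change.

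Just before that change all outside blocks are above $a^-$. Hence the blocks of $E$ below $a^-$ do not move at the wall. Now let $b\in E$ lie strictly between $a^-$ and $a^+$. Just before the wall $a^+$ still has weight $\rho$, so $w=\rho$ from its current positions down to the initial positions of $b$. Just after the wall $b$ is still within this range, and it keeps its weight.

Thus only $a^+$ and $a^-$ can change. The unchanged blocks form a flat and $E$ is cyclic, so a single block cannot change alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Sufficiency and the passage to $RY$ are as in Theorem~\ref{main}. So let $Y$ be reduced. We must show that it is spanned by the $\chi_a$. The proof consists of six assertions. In the first two we assume that $w_n>0$ for all $n\le N$.

\Assert1 {\it If $f_k(v_j)\ne0$ for two non-parallel blocks, then there is a circuit of size three, and $N<\infty$.}

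Let $y$ be generic in $H_k$. The points $y+tv_j$ are generic for all but countably many $t$, and $j$ is isolated at them for $0<|t|<\delta$, if $\delta$ is small. By Lemma~\ref{slide}, $J$ is constant on the generic points with $0<t<\delta$, and also on those with $-\delta<t<0$. Since $J_k$ has opposite signs on the two sides, the same lemma shows that $J_j$ changes at $t=0$.

So $j$ is tied at $y$ with some block $j'$, and $w$ is not constant on the positions of the blocks in this tie. As $y$ is generic in $H_k$, one of $f_j\pm f_{j'}$ is a multiple of $f_k$. Thus $\{k,j,j'\}$ is a circuit.

Suppose that $N=\infty$. If infinitely many blocks are not parallel to $k$, the position of $k$ tends to infinity as $t\downarrow0$, while its weight stays constant. Then $w$ is eventually constant. Since $f_k(v_k)\ne0$, one of $f_j,f_{j'}$ does not vanish at $v_k$, so the same argument applies to $j$ or $j'$ in place of $k$. Of two non-parallel blocks, at least one has infinitely many blocks not parallel to it. Hence $w_n$ is constant for $n\ge n_0$, for some $n_0$.

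It follows that whenever $a,b$ are not parallel and $f_a(v_b)\ne0$, fewer than $n_0$ coordinates lie above $b$ at every point generic in $H_a$. In particular, for each $a$ there are only finitely many such $b$.

Let $E$ be the flat spanned by $k$ and $j$. Take points generic in $H_k$ near a point where exactly the blocks of $E$ vanish. We see that only finitely many blocks lie outside $E$. On the other hand, each $b\in E$ is non-parallel to at least two of $k,j,j'$. These two functionals span $f_b$, so they cannot both vanish at $v_b$. Thus $E$ is finite too, contradicting $N=\infty$.

\Assert2 {\it If $N<\infty$ and $\dim Y\ge3$, there is no circuit of size three.}

Let $E$ be the flat spanned by such a circuit. Let $k\in E$, and let $K$ be the set of blocks parallel to $k$. Cross $H_k$ with $E$ at the bottom. Then $J_k$ changes, so the unchanged blocks of $E$ are mutually parallel. Hence $J$ changes somewhere on $E\setminus K$. Thus two blocks of $E\setminus K$ are tied on $H_k$, and $w$ is not constant on the positions of $E\setminus K$.

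Apply Lemma~\ref{first}, starting near this crossing, where $K$ is lowest. Then $a^+,a^-\notin K$. The unchanged blocks of $E$ include $K$ and are mutually parallel, so $E\setminus K=\{a^+,a^-\}$. Since $k$ was arbitrary, $E$ consists of exactly three blocks, and any two of them are tied on the kernel of the third. Starting on the appropriate side of $H_k$, we can make either block of $E\setminus\{k\}$ play the role of $a^-$. Therefore
\begin{equation}\label{drop}
w_{N-\mu_k-\mu_a}>w_{N-\mu_k}\qquad\text{for }a\in E\setminus\{k\}.
\end{equation}

Fix a block $k$ that lies in a circuit of size three. No other block is parallel to it. For $y$ generic in $H_k$, let $c(y)$ be the set of lowest blocks other than $k$. By the above, $c(y)$ is either a single block, or a pair that forms a circuit with $k$. Pairs do occur. We claim that single blocks do not.

Otherwise join a point of each kind by a segment in $H_k$ that meets the hyperplanes $H\cap H_k$, where $H\ne H_k$ is a wall, one at a time. It contains a point $y_0$ with $c=\{a,b\}$ on one side and $c=\{j\}$ on the other. The numbers $|f_a(y_0)|$, $|f_b(y_0)|$, $|f_j(y_0)|$ are equal. They are not zero, since $j$ would then belong to the flat $\{k,a,b\}$ and be tied with another block. So $k$ is the only block that vanishes at $y_0$. Choose signs so that $f_a,f_b,f_j$ are positive there.

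Now $f_a-f_b$ is a nonzero multiple of $f_k$, so $f_a(v_k)\ne f_b(v_k)$. We may assume that $f_a(v_k)\ne f_j(v_k)$. Choose a small $t$ such that $a$ is below $j$ at $y_0+tv_k$. Choose $y$ on the segment, with $c(y)=\{j\}$, so close to $y_0$ that $a$ is also below $j$ at $y+tv_k$. After a slight change of $t$ this point is generic, and $\om_a\le\om_j$ there.

For very small $s$ of the same sign as $t$, the two lowest blocks at $y+sv_k$ are $k$ and $j$. There $\om_a>\om_j$, by \eqref{drop}. But $k$ is lowest and has the same sign at $y+sv_k$ and $y+tv_k$, so $J_k$ is the same at both points. This contradicts Lemma~\ref{slide} and proves the claim.

For any $j\ne k$ there are points generic in $H_k$ at which the flat spanned by $k$ and $j$ is at the bottom. By the claim, this flat is a circuit of size three. So every block lies in such a circuit, and by repeating the argument, so does every pair of blocks. The $f_a$ therefore define a finite set in real projective space, not contained in a line, in which the line through any two points contains a third. The Sylvester--Gallai theorem (see \cite{BM}) says that no such set exists.

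\medskip
By Assertions 1 and 2, the classes of parallel blocks satisfy the hypotheses of Proposition~\ref{groups}. Since $\dim Y\ge3$, this proves the theorem for positive weights. From now on $m<N$ and $\dim Y\ge4$.

\Assert3 {\it If $\dim Y=\infty$, then $v_a=\chi_a$ for all $a$. If $\dim Y<\infty$, then $N<\infty$.}

If $\dim Y<\infty$, the sequences $J(y)$ span a finite dimensional space, by \eqref{g}. Each has finite support and every block is essential, so $N<\infty$.

Let $\dim Y=\infty$, and let $A$ be a finite set of blocks. There is $u\in Y$ that vanishes on $A$ and has at least $m$ nonzero coordinates. Adding a large multiple of $u$ to any vector makes all weights on $A$ zero. By Lemma~\ref{dep}(i) and (ii), the functionals $f_a$ are linearly independent.

Let $a,c\in A$. Follow a generic segment parallel to $u$, from a point with $\om_a>0$ to one with $\om_a=0$. Where $\om_a$ first changes, $a$ is tied with some $b\notin A$. By independence there is no other tie or zero at that point. So $J_a$ and $J_b$ change by amounts of equal modulus, and nothing else changes. Then \eqref{g} gives $f_a(v_c)\pm f_b(v_c)=\delta_{ac}$. As $A$ exhausts the blocks, $f_b(v_c)\to0$. Hence $v_c=\chi_c$.

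\medskip
We are left with $N<\infty$ and $w_N=0$, and it suffices to show that there are no circuits. Apply Lemma~\ref{dep}(i) to a circuit in a proper cyclic flat $E$, and put $E$ at the bottom. We get
\begin{equation}\label{pos}
w_{N-\mu(E)+1}>0 .
\end{equation}
So $E$ has positive total weight at the bottom, and Lemma~\ref{first} applies to it.

\Assert4 {\it There is no circuit of size at most three.}

Such a circuit spans a cyclic flat $E$ of rank at most two. Choose a flat $E'\supset E$ whose rank is larger by one. It is proper. Apply Lemma~\ref{first} to $E$, along a segment on which $E'$ stays at the bottom and a block of $E'\setminus E$ changes sign. The blocks $a^+$ and $a^-$ are passed by distinct blocks $j^+,j^-\in E'\setminus E$. In particular $E'$ is cyclic. At a point $y$ just before this wall, $j^+$ is above $a^+$, and $a^+$ is above $j^-$.

Now apply Lemma~\ref{first} to $E'$, starting near $y$. Two blocks change, and one of them is the top block of $E'$, which is not in $E$. The unchanged blocks form a flat containing all but at most one block of $E$, hence all of $E$. Comparing ranks, we see that no other block of $E'$ is unchanged. So $E'\setminus E=\{j^+,j^-\}$, and $j^-$ is the highest block of $E'$ whose weight at $y$ is less than $w_{N-\mu(E')}$. Thus $j^+$ and $a^+$ have equal weights at $y$. Exchanging them cannot change the weight of $a^+$, a contradiction.

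\Assert5 {\it A circuit of minimal size has four blocks and is a flat. After changes of sign, its functionals add up to zero.}

Let $C=\{1,\dots,q\}$ be such a circuit, with $\sum\alpha_af_a=0$ and $0<\alpha_1\le\dots\le\alpha_q$. If $q=4$, apply Lemma~\ref{first} to the flat spanned by $C$. Its unchanged blocks form a flat of rank at most two, so there are at most two of them. Hence $C$ is itself a flat.

If the assertion fails, then $\alpha_1+\alpha_2<\alpha_3+\dots+\alpha_q$. So there is a generic segment with the following properties. Block $1$ is positive and stays highest in $C$, and the blocks $3,\dots,q$ stay negative. Block $2$ starts positive and second highest in $C$, and ends slightly negative. (Take $f_1=1$ and $f_3=\dots=f_q$, let $f_2$ run from $1-\varepsilon$ to $-\varepsilon$, and perturb.) If $q=4$, we keep $C$ at the bottom.

If $q\ge5$, every wall carries just one tie or one zero, since there are no smaller circuits. If $q=4$, the same holds within $C$ along our segment, because block $1$ is never tied. By Lemma~\ref{dep}(iii), $J_2$ cannot change alone in $C$. So it can change only when $2$ is exchanged with a block $c\in C$, which has the opposite sign. Then $J_2$ and $J_c$ change by the same amount, and by Lemma~\ref{dep}(iii) this amount is zero.

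Thus $J_2$ is constant, and it is zero because $f_2$ changes sign. At the initial point, the blocks $2,\dots,q$ therefore have weight zero. By Lemma~\ref{dep}(iii), so does block $1$. For $q=4$ this contradicts \eqref{pos}. For $q\ge5$, the weights on $C$ can change at any wall only by an exchange within $C$. So their total is zero at all generic points, which is impossible for essential blocks.

\Assert6 {\it There is no circuit of size four.}

Put $\hat v_c=3v_c/f_c(v_c)$, so that $f_c(\hat v_c)=3$. We first show that in a circuit $C=\{a,b,c,d\}$ with $f_a+f_b+f_c+f_d=0$,
\begin{equation}\label{gram}
f_a(\hat v_c)=-1 .
\end{equation}
By symmetry it is enough to prove that $(f_a-f_b)(v_c)=0$. Keep $C$ at the bottom. The two lowest blocks of $C$ can be exchanged across a wall where they have the same sign and no other tie occurs in $C$. So can the two middle blocks.

If $w$ is not constant on the last $\mu_a+\mu_b$ positions, exchange $a$ and $b$ there and use \eqref{jump}. Otherwise $w$ vanishes on those positions. Then $d$ has positive weight in the order $c,d,a,b$, by \eqref{pos} and Lemma~\ref{dep}(iii). Exchanging $d$ with $a$ gives $(f_d-f_a)(v_c)=0$, and likewise $(f_d-f_b)(v_c)=0$. This proves \eqref{gram}.

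Now let $C=\{1,2,3,4\}$ with $\sum f_a=0$, and let $V=\spn\{v_1,\dots,v_4\}$. Choose a flat $E'\supset C$ of rank four, and keep it at the bottom if it is proper. Apply Lemma~\ref{first} to $C$, along a segment on which a block of $E'\setminus C$ changes sign. By Lemma~\ref{dep}(iii), $a^+$ and $a^-$ have opposite signs. Say $a^+=1$, $a^-=2$ and $f_1>0>f_2$.

Let $j',j\in E'$ be the blocks that pass $1$ and $2$, with signs chosen positive at the wall. Both $f_{j'}-f_1$ and $f_j+f_2$ define the wall and are positive before it. So $\{1,2,j,j'\}$ is a circuit, and Assertion~5 gives
$$f_j+f_1+f_2-f_{j'}=0 .$$
By \eqref{gram}, $f_{j'}(\hat v_j)=1$ and $f_j(\hat v_1)=f_j(\hat v_2)=-1$. By \eqref{jump}, $f_j+f_2$ vanishes at $v_3$ and $v_4$, so $f_j(\hat v_3)=f_j(\hat v_4)=1$. Consequently
$$-f_j=f_{j'}=\tfrac12(f_1+f_2)\quad\text{on }V .$$

Repeat this from a point where $f_1,f_2>0>f_3,f_4$. The pair $\{a^+,a^-\}$ now meets both $\{1,2\}$ and $\{3,4\}$. We obtain $k,k'\in E'$ such that, on $V$, $-f_k=f_{k'}$ is one of $\pm\frac12(f_1+f_3)$, $\pm\frac12(f_1+f_4)$. In particular $j,j',k,k'$ are distinct.

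The functionals $f_j+f_{j'}$ and $f_k+f_{k'}$ lie in the four-dimensional span of $E'$ and vanish on $V$. By Lemma~\ref{dep}(ii) they are proportional. So $\{j,j',k,k'\}$ is a circuit in which $f_j$ and $f_{j'}$ have the same coefficient. Then \eqref{gram} gives $f_{j'}(\hat v_j)=-1$, whereas we found the value $1$. This completes the proof.
\end{proof}

\section{Two-dimensional subspaces of $\ell_{w,1}$}

We call $Y$ {\it dihedral} if there are $n\ge3$ disjoint sign vectors $\chi_0,\dots,\chi_{n-1}$, with supports of the same size $\mu$, such that
$$Y=\Big\{r\sum_{k=0}^{n-1}\cos\Big(\theta-\frac{k\pi}{n}\Big)\chi_k:\ r,\theta\in\mathbb R\Big\},$$
and if for some $z\in Y$ the nonzero part of $z^*$ is obtained from $(w_1,\dots,w_{n\mu})$ by averaging over consecutive intervals of length $\mu$. For $\mu=1$, $Y$ is the Coxeter plane of type $B_n$.

\begin{thm}\label{plane}
Let $w$ be positive and strictly decreasing. A two-dimensional subspace of $\ell_{w,1}$ is 1-complemented if and only if it is of block type or dihedral.
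\end{thm}

\begin{example}\label{hex}
The plane $\spn\{e_1-e_2,\,e_2-e_3\}$ is dihedral exactly when $w_1=w_2+w_3$. So it is 1-complemented in $\ell_{w,1}$ for $w=(1,\frac23,\frac13,\dots)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{plane}]
Let $Y$ be dihedral, and let $Q$ be the orthogonal projection onto it. The maps $\theta\mapsto-\theta$ and $\theta\mapsto\theta+\pi/n$ permute the blocks up to sign. The sector $0\le\theta\le\pi/(2n)$ is a fundamental domain for the group they generate, and inside it the signs and the order of the blocks do not change. So for each $x$ there is a signed rearrangement $z'\in Y$ of $z$ with $\langle Qx,z'\rangle=\|Qx\|$. By \eqref{rearr}, $\|Qx\|=\langle x,z'\rangle\le\|x\|$.

Conversely, let $Y$ be 1-complemented and not of block type. It is reduced, and it cannot be exceptional. By Proposition~\ref{groups} and Assertion~1 in the proof of Theorem~\ref{one}, $N<\infty$ and there is a circuit of size three. Let $n$ be the number of blocks. The walls cut $Y$ into sectors. Since $w$ is positive and strictly decreasing, $g_y$ changes at every wall.

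In a given sector list the blocks from the top as $a_1,\dots,a_n$, with signs chosen positive. Call $f_{a_h}-f_{a_{h+1}}$ for $h<n$, and $f_{a_n}$ for $h=n$, the {\it gaps}.

\Assert1 {\it The gaps vanish alternately on the two walls of the sector.}

Put $u=v_{a_1}+\dots+v_{a_h}$. Then $g_y(u)>0$, so $u\ne0$. If the $h$-th gap does not vanish on a wall of the sector, crossing that wall does not change $g_y(u)$, and so $u$ lies on that wall. Hence each gap vanishes on exactly one of the two walls.

Suppose that the gaps directly above and below some block $b$ vanish on the same wall. Then $b$ is isolated on the other wall. On the first wall it lies in the interior of a tie, or it vanishes together with the block above it. So $b$ has the same property in both adjacent sectors, and hence in all sectors. Looking at $H_b$, we find a higher block parallel to $b$.

The lowest block parallel to $b$ then has this property too, and it is the lowest of all blocks near $H_b$. On each wall that it meets as the lowest block, it is isolated or it vanishes, so it remains lowest in all sectors. This is impossible near the kernel of a non-parallel block.

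\Assert2 {\it For a suitable inner product and labelling, the functionals $\pm f_a$ are the unit vectors $f_k$ at the angles $k\pi/n$.}

Label them by $k$ modulo $2n$, with $f_{k+n}=-f_k$, so that in one sector
$$f_0>f_1>f_{-1}>f_2>f_{-2}>\dots>f_n .$$
By Assertion~1 and induction, the successive walls are lines $L_s$ on which the equalities among the $f_k$ are exactly $f_k=f_{s-k}$.

Since $f_{k-1}+f_{k+1}$ vanishes on $L_{2k+n}=\ker f_k$, it equals $c_kf_k$ for some $c_k$. Then
$$f_{k+2}-f_{k-1}=(c_{k+1}+1)f_{k+1}-(c_k+1)f_k .$$
This vanishes on $L_{2k+1}$, so $c_k=c_{k+1}$. Thus $f_k\mapsto f_{k+1}$ is a linear map of determinant one and order $2n$, hence a rotation for some inner product. Its angle is $\pm\pi/n$, because $f_1=f_{-1}$ is the largest value after $f_0$ on a ray of $L_0$.

\Assert3 {\it $Y$ is dihedral.}

Identify $Y^*$ with $Y$ by this inner product, so that $L_s$ is the line at the angle $s\pi/(2n)$. Crossing $L_s$ does not change $J_k+J_{s-k}$, so $v_k+v_{s-k}\in L_s$. Taking $s=2k$ and $s=2k+1$, we get $v_k=\lambda f_k$ with $\lambda$ independent of $k$. Thus $J_k(y)=\lambda\langle g_y,f_k\rangle$, and $\sum_{k=0}^{n-1}J_k(y)\chi_k\in Y$. It remains to show that all $\mu_k$ are equal.

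Crossing $\ker f_k$ only reverses the sign of $J_k$, so $g_y$ is reflected in this wall. Therefore $|J_{k+1}|$ before the crossing equals $|J_{k-1}|$ after it. These are sums of $w$ over intervals with a common endpoint, so $\mu_{k+1}=\mu_{k-1}$. This settles the case of odd $n$.

For even $n$, cross $L_1$ from the sector above. Let $g$ and $J$ be the values before the crossing, and $g'$ and $J'$ the values after it. Let $\tilde g$ be the reflection of $g'$ in $L_1$. Then
$$J_0-J_1'=\lambda\langle g-\tilde g,f_0\rangle,\qquad J_{-1}-J_2'=\lambda\langle g-\tilde g,f_{-1}\rangle .$$
The right sides have the same sign, since $g-\tilde g$ is normal to $L_1$ and $f_0,f_{-1}$ lie on the same side of it. The left sides have the signs of $\mu_0-\mu_1$ and of $\mu_{-1}-\mu_2=\mu_1-\mu_0$. Hence $\mu_0=\mu_1$.
\end{proof}

\end{document}
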